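\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ll}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
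\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\title{Long-time existence of the generalized Ricci flow with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the proper cocompact actions on simply-connected manifolds for which every invariant generalized Ricci flow is immortal. They are precisely the actions of cohomogeneity at most two on contractible manifolds. No assumption is made on the torsion or on the structure of the group, and the case of solvmanifolds is a theorem of Fusi, Lafuente and Stanfield. The proof rests on an a priori estimate for the torsion, which rules out local collapsing, and on a splitting theorem for blow-up limits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{generalized Ricci flow} deforms a Riemannian metric $g$ together with a closed $3$-form $H$, the \emph{torsion}, according to
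\begin{equation}\label{eqn_GRF}
\begin{cases}
\tfrac{\partial}{\partial t} g=-2\Ric(g)+\tfrac12H^2,\\
\tfrac{\partial}{\partial t} H=-\dd\dd^*_gH,
\end{cases}
\end{equation}
where $H^2(X,X)=|\iota_XH|^2$. It is equivalent to a flow of generalized metrics on the exact Courant algebroid defined by $[H_0]$, see \cite{GRFbook}, and it reduces to the Ricci flow when $H_0=0$. A solution is \emph{immortal} if it is defined for all $t\geq0$.

Fusi, Lafuente and Stanfield proved that invariant solutions on solvmanifolds are immortal \cite[Theorem A]{FLS24}. Our aim is to find exactly which symmetries force this conclusion. Throughout, $M^n$ is a connected, simply-connected manifold, and $\F$ is a Lie group, possibly disconnected, acting smoothly and properly on $M$ with compact quotient. The \emph{cohomogeneity} of the action is the least codimension of an orbit.

\begin{thmintro}\label{thm_main}
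The following are equivalent:
\begin{enumerate}[(1)]
\item every maximal $\F$-invariant generalized Ricci flow on $M$ is immortal;
\item every maximal $\F$-invariant Ricci flow on $M$ is immortal;
\item $M$ is contractible and the cohomogeneity is at most two.
\end{enumerate}
\end{thmintro}

The result of \cite{FLS24} is the implication $(3)\Rightarrow(1)$ for a simply-connected solvable group acting on itself. For a closed manifold we may take $M$ to be the universal cover, and $\F$ the group of all isometries of $M$ preserving $H$. This group contains the deck transformations, and we obtain:

\begin{corintro}\label{cor_closed}
Let $g$ be a metric and $H$ a closed $3$-form on a closed aspherical manifold. If the symmetry group of the lift of $(g,H)$ to the universal cover has an orbit of codimension at most two, then the generalized Ricci flow starting at $(g,H)$ is immortal.
\end{corintro}

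This applies, for instance, to all invariant pairs $(g,H)$ on principal torus bundles over closed surfaces with $\chi\leq0$, and to locally invariant pairs on nilmanifold and solvmanifold bundles over such surfaces.

Several cases of $(3)\Rightarrow(1)$ were known. In cohomogeneity zero, the argument of \cite{FLS24}, which extends Lafuente's for the Ricci flow \cite{Laf15}, covers all Lie groups diffeomorphic to $\R^n$. For later work on the homogeneous flow see \cite{FLS26,Rel26}. For $H=0$, Lott--Sesum \cite{LS14} treated three-dimensional warped products and torus bundles over the circle, and Wood \cite{Wood26} treated bundles with nilpotent fibres over the circle. With torsion, Streets \cite{Str22} settled the case of principal torus bundles over surfaces when the fibre metric $h$ is constant and $H=\tr_h(F_\mu\wedge\mu)$, with $\mu$ the connection. Under this ansatz \eqref{eqn_GRF} becomes the Ricci--Yang--Mills flow, and the metric on the base moves conformally. For general invariant data on principal bundles, Gindi--Streets \cite{GS21} obtained monotonicity formulae and rigidity results for solutions which are assumed to be non-singular.

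We now describe the proof. The main obstacle is that Perelman's entropy is not monotone along \eqref{eqn_GRF}, so that his non-collapsing theorem is not available. The defect is measured by the invariant solution $\phi$ of
\begin{equation}\label{eqn_phi}
\left(\tfrac{\partial}{\partial t}-\Delta\right)\phi=|H|^2,\qquad\phi_0=0,
\end{equation}
see \cite[Chapter 6]{GRFbook} and \cite{StrEnt,Li22}. Let $\G$ be the identity component of $\F$, let $\K\leq\G$ be a maximal compact subgroup, and set
\[
m:=\dim\G-\dim\K.
\]
We identify elements of the Lie algebra $\ggo$ of $\G$ with the vector fields they induce on $M$, and consider the condition
\begin{equation}\label{eqn_exact}
\iota_VH_0\ \text{ is exact for every }V\in\ggo.
\end{equation}
Under (3), both \eqref{eqn_exact} and $m\geq n-2$ hold. Our key estimate is the following.

\begin{thmintro}\label{thm_torsion}
Let $(g_t,H_t)_{t\in[0,T)}$, $T<\infty$, be an invariant solution satisfying \eqref{eqn_exact}. If $m\geq n-2$, then $\phi$ is bounded on $M\times[0,T)$.
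\end{thmintro}

The second ingredient holds in any cohomogeneity. By a \emph{blow-up limit} we mean a smooth pointed Cheeger--Gromov limit $(N,g_\infty,H_\infty,x_\infty)$ of a sequence $(M,r_i^{-2}g_{t_i},r_i^{-2}H_{t_i},x_i)$ with $t_i\to T$ and $r_i\to0$.

\begin{thmintro}\label{thm_split}
Let $(g_t,H_t)_{t\in[0,T)}$, $T<\infty$, be an invariant solution satisfying \eqref{eqn_exact}, with $\phi$ bounded. Then the metrics $g_t$ are uniformly $\kappa$-non-collapsed on scales at most $1$. Moreover, every blow-up limit carries $m$ linearly independent parallel vector fields $V_\infty$ with $\iota_{V_\infty}H_\infty=0$, which are limits of rescaled elements of $\ggo$.
\end{thmintro}

For the Ricci flow both hypotheses of Theorem \ref{thm_split} are automatic. Under (3), Theorems \ref{thm_torsion} and \ref{thm_split} leave $S^2\times\R^{n-2}$ as the only possible singularity model up to covering, and this is excluded by topology.

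Let us indicate the origin of the tools. Lemma \ref{lem_centre} is a variant of the heat kernel concentration estimates of Hein--Naber \cite{HN14} and Bamler \cite{Bam20}. Lemma \ref{lem_bochner} extends to $1$-forms the parabolic Bochner formula used by Kopfer--Streets \cite{KS22}. We apply it to approximate lifts of Killing fields to the Courant algebroid (cf.~\cite{BCG07}), built by a \v Cech--de Rham construction. Lemma \ref{lem_hodge} is a non-linear version of the Bochner argument for positive Bakry--\'Emery curvature.

Two questions are not addressed here. We obtain no curvature decay as $t\to\infty$. Also, condition (1) concerns all torsion classes at once, and we do not determine the individual classes in which all solutions are immortal when (3) fails.

Section \ref{sec_prelim} collects facts on cocompact actions, and Section \ref{sec_heat} on the heat equation. In Section \ref{sec_killing} we bound the Killing fields along the flow. Theorems \ref{thm_torsion} and \ref{thm_split} are proved in Sections \ref{sec_torsion} and \ref{sec_blowup}. The implication $(1)\Rightarrow(2)$ is trivial, $(3)\Rightarrow(1)$ is proved in Section \ref{sec_global}, and $(2)\Rightarrow(3)$ in Section \ref{sec_sing}.

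\section{Preliminaries on cocompact actions}\label{sec_prelim}

\subsection{The orbit space}
Let $k$ be the cohomogeneity and $B:=M/\G$. The discrete group $\Gamma:=\F/\G$ acts properly and cocompactly on $B$. By Abels' theorem \cite{Abe74}, there is a $\K$-manifold $S$ such that
\begin{equation}\label{eqn_abels}
M=\G\times_\K S,
\end{equation}
and the same holds for any proper action of a group with finitely many components. In particular, $S$ is homotopy equivalent to $M$ and $B=S/\K$. The space $B$ is simply-connected, and for $k\leq2$ it is a topological manifold, possibly with boundary \cite[II.6.3, IV.4.1]{Bre72}.

If $k=1$ and $B$ is non-compact, then $B$ is a line, because $\Gamma$ would fix the endpoint of a half-line and so be finite. In this case all orbits have codimension one.

\begin{lem}\label{lem_bundle}
Suppose that $k\in\{1,2\}$, that $B$ is non-compact, and that all orbits have codimension $k$. Then $M\to B$ is a smooth fibre bundle and $B\cong\R^k$.
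\end{lem}

\begin{proof}
The slice representations have finite image, so $B$ is an orbifold and $M\to B$ is an orbifold fibration with connected fibres. Hence $\pi_1^{\rm orb}(B)$ is a quotient of $\pi_1(M)=1$. Non-compact orbifolds of dimension at most two are covered by manifolds \cite[\S2]{Sco83}. Thus all slice representations are trivial, and $B$ is a simply-connected non-compact manifold.
\end{proof}

For universal covers of closed manifolds, the next statement goes back to Farb--Weinberger \cite{FW08}.

\begin{prop}\label{prop_structure}
If $M$ is contractible and $k\leq2$, then $m=n-k$, and the $\G$-orbits are the fibres of a submersion $M\to\R^k$.
\end{prop}

\begin{proof}
If $B$ is compact, then $S$ is a closed contractible manifold, hence a point, and we are done. Let $B$ be non-compact. We claim that all orbits have codimension $k$, and we only need to consider $k=2$.

The manifold $S$ is contractible of dimension at least two, so it has one end, and so does $B$. If $\partial B\neq\emptyset$, then $B$ is a half-plane. The group $\Gamma$ then acts properly and cocompactly both on $B$ and on the line $\partial B$, which is impossible as these have different numbers of ends. So $\partial B=\emptyset$, and at every point the unit normal sphere of the orbit, divided by the isotropy group, is a circle. The quotient of a simply-connected sphere by a compact linear group has $b_1=0$. Hence the normal sphere is $S^1$, as claimed.

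By Lemma \ref{lem_bundle}, $M$ fibres over $\R^k$, so the orbits $\G/\G_x$ are contractible. Therefore $\G_x$ is a maximal compact subgroup, and $n-k=m$.
\end{proof}

\subsection{Invariant solutions}
Invariant metrics are complete, have bounded geometry and are mutually bi-Lipschitz, and invariant tensors are bounded. Invariant functions attain their extrema. Thus the DeTurck trick and the derivative estimates in \cite[Chapter 5]{GRFbook} apply as on a closed manifold. Each invariant pair $(g_0,H_0)$ has a unique maximal invariant solution, a bound on $|\Rm|+|H|^2$ gives bounds on all derivatives at later times, and $|\Rm|+|H|^2$ is unbounded if the maximal time is finite.

In Sections \ref{sec_heat}--\ref{sec_blowup} we fix an invariant solution on $[0,T)$, $T<\infty$, satisfying \eqref{eqn_exact}. Constants $C,c>0$ may change from line to line. They may depend on the action, the initial data and $T$, but never on $(x,t)\in M\times[0,T)$. All norms are full tensor norms with respect to $g_t$, and $\Box:=\partial_t-\Delta_{g_t}$.

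We fix $o\in M$, denote by $d$ the distance of $g_0$ and by $B(x,r)$ its balls, and choose $D\geq 1$ with $\F\cdot B(o,D)=M$. For $\lambda\in\F$ put $|\lambda|:=d(o,\lambda o)$. Every $\lambda$ is a product of at most $C(1+|\lambda|)$ elements of the compact set $\{\mu:|\mu|\leq3D\}$. Hence
\begin{equation}\label{eqn_Ad}
\|\Ad(\lambda^{\pm1})\|\leq Ce^{C|\lambda|}.
\end{equation}

A smooth time-dependent tensor is \emph{tame} if it and each of its derivatives grow at most exponentially in $d(o,\cdot)$, uniformly on compact subintervals of $[0,T)$. By \eqref{eqn_Ad}, every $V\in\ggo$ is tame.

\section{The heat flow}\label{sec_heat}

In this section we construct substitutes for distance functions which remain under control up to time $T$.

Since the geometry is bounded on compact time intervals, the heat equation with tame data has a unique tame solution, and the maximum principle holds for functions of exponential growth. Let $P_{s,t}$, $s\leq t$, be the solution operator of $\Box u=0$. It commutes with $\F$, and $P_{0,t}u(x)=\int u\,\dd\nu_{x,t}$ for a probability measure $\nu_{x,t}$. If $v$ and $q$ have exponential growth, then
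\begin{equation}\label{eqn_duhamel}
\Box v\leq q\quad\Longrightarrow\quad v_t\leq P_{s,t}v_s+\int_s^tP_{r,t}q_r\,\dd r.
\end{equation}
If $\Box u=0$, Bochner's formula and \eqref{eqn_GRF} give
\begin{equation}\label{eqn_grad}
\Box|\nabla u|^2=-2|\nabla^2u|^2-\tfrac12|\iota_{\nabla u}H|^2,
\end{equation}
so gradient bounds are preserved.

Choose a smooth function $\rho_0$ with $0\leq\rho_0-d(o,\cdot)\leq1$, $|\nabla\rho_0|\leq2$ and bounded higher derivatives. Set
\[
\rho_t:=P_{0,t}\rho_0,\qquad\rho^\lambda:=\rho\circ\lambda^{-1},\quad\lambda\in\F.
\]
Then $\rho\geq0$, $|\nabla\rho|\leq2$, and $\rho_t-\rho_0$ is bounded on compact time intervals. For each $a\in\R$ we have $\Box e^{a\rho+4a^2t}\geq0$, whence
\begin{equation}\label{eqn_gauss}
P_{s,t}e^{a\rho_s}\leq e^{a\rho_t+4a^2T}.
\end{equation}

\begin{lem}\label{lem_centre}
For every $(x,t)$ there is $z\in M$ such that $|\rho^\mu(x,t)-d(\mu o,z)|\leq C$ for all $\mu\in\F$.
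\end{lem}

\begin{proof}
Let $\nu=\nu_{x,t}$. Choose $\lambda$ so that $p:=\nu(B(\lambda o,2D))$ is at least half of its supremum over $\F$. Then every ball of radius $D$ has measure at most $2p$. Put $z:=\lambda o$ and $\bar\rho:=\rho^\lambda(x,t)\geq\int d(z,\cdot)\,\dd\nu$. By the triangle inequality it suffices to bound $\bar\rho$, and we may assume $\bar\rho\geq2D+1$.

Applying \eqref{eqn_gauss} to $\rho^\lambda$ with $a=-(\bar\rho-2D-1)/(8T)$ gives
\[
p\leq\exp\left(-(\bar\rho-2D-1)^2/(16T)\right).
\]
On the other hand, $\nu(B(z,2\bar\rho))\geq\frac12$ by Markov's inequality, and this ball is covered by $Ce^{C\bar\rho}$ balls of radius $D$. So $1\leq Ce^{C\bar\rho}p$. The two inequalities bound $\bar\rho$.
\end{proof}

Let $\mathcal A\subset\F$ be maximal among the subsets for which the points $\lambda o$ are $1$-separated. These points are $(D+1)$-dense, and a ball of radius $r$ contains at most $Ce^{Cr}$ of them. By Lemma \ref{lem_centre} there is a constant $\ell_0$ with
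\begin{equation}\label{eqn_cover}
\min_{\lambda\in\mathcal A}\rho^\lambda(x,t)\leq\ell_0\qquad\text{for all }(x,t).
\end{equation}
In particular, every $\F$-orbit meets $\{\rho_t\leq\ell_0\}$. The lemma also shows that the set $I(x,t):=\{\lambda\in\mathcal A:\rho^\lambda(x,t)\leq\ell_0+1\}$ satisfies
\begin{equation}\label{eqn_I}
\#I(x,t)\leq C,\qquad d(\lambda o,\mu o)\leq C,\qquad\big|\rho(x,t)-|\lambda|\big|\leq C\qquad\text{for }\lambda,\mu\in I(x,t).
\end{equation}

\section{A flow of generalized Killing fields}\label{sec_killing}

A field $V\in\ggo$ is Killing at all times, so
\begin{equation}\label{eqn_V}
\Box|V|^2=-2|\nabla V|^2+\tfrac12|\iota_VH|^2.
\end{equation}
The torsion term has the wrong sign for an upper bound on $|V|$. We remedy this by pairing $V$ with a primitive of $\iota_VH$. For a $2$-form $\omega$, write $(\omega\hk H)_l:=\omega^{ij}H_{ijl}$.

\begin{lem}\label{lem_bochner}
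Let $Y$, $Z$ be tame $1$-forms such that, for one choice of sign,
\begin{equation}\label{eqn_Y}
\partial_tY=-(\dd\dd^*+\dd^*\dd)Y\pm\tfrac12\,\dd Y\hk H+Z.
\end{equation}
Then $|Y_t|\leq P_{s,t}|Y_s|+\int_s^tP_{r,t}|Z_r|\,\dd r$.
\end{lem}

\begin{proof}
By the Weitzenb\"ock formula and \eqref{eqn_GRF},
\begin{align*}
\Box|Y|^2&=-2|\nabla Y|^2\pm2\la\nabla Y,\iota_YH\ra-\tfrac12|\iota_YH|^2+2\la Y,Z\ra\\
&=-2\left|\nabla Y\mp\tfrac12\iota_YH\right|^2+2\la Y,Z\ra.
\end{align*}
Since $\iota_Y\iota_YH=0$, we have $\big|\nabla|Y|^2\big|\leq2|Y|\,|\nabla Y\mp\frac12\iota_YH|$. Hence $\Box\sqrt{|Y|^2+\varepsilon}\leq|Z|$ for every $\varepsilon>0$. Apply \eqref{eqn_duhamel} and let $\varepsilon\to0$.
\end{proof}

Condition \eqref{eqn_exact} says nothing about the growth of a primitive of $\iota_VH$, so the maximum principle cannot be applied to one directly. We therefore allow a controlled error $\sigma$.

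\begin{prop}\label{prop_potential}
For each $V\in\ggo$ there are a tame $1$-form $\xi$ and a tame $2$-form $\sigma$ on $M\times[0,T)$ such that $\dd\xi=\iota_VH-\sigma$ and the following hold, with constants depending on $V$.
\begin{enumerate}[(a)]
\item The forms $Y_\pm:=V^\flat\pm\xi$ solve \eqref{eqn_Y}, with sources $Z_\pm$ satisfying
\[
\int_s^tP_{r,t}|Z_\pm|\,\dd r\leq C\sqrt{t-s}\;e^{C\rho_t}.
\]
\item $|V|+|\xi|+|\sigma|\leq Ce^{C\rho}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: local primitives.} By \eqref{eqn_exact} there is a linear map $\eta\colon\ggo\to\Omega^1(M)$ with $\dd\eta(X)=\iota_XH_0$. For $\lambda\in\mathcal A$, the form
\[
\eta_\lambda:=(\lambda^{-1})^*\eta(\Ad(\lambda^{-1})V)
\]
is a primitive of $\iota_VH_0$. As $M$ is simply-connected, $\eta_\lambda=\eta(V)+\dd p_\lambda$ for a function $p_\lambda$. Define constants $a_{\lambda\mu}$ and functions $b_{\lambda\mu}$ by
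\[
a_{\lambda\mu}:=(p_\mu-p_\lambda)(\lambda o),\qquad b_{\lambda\mu}:=p_\mu-p_\lambda-a_{\lambda\mu}.
\]
Then $\dd b_{\lambda\mu}=\eta_\mu-\eta_\lambda$ and $b_{\lambda\mu}(\lambda o)=0$. By \eqref{eqn_Ad}, if $d(\lambda o,\mu o)\leq r$ then, with respect to $g_0$,
\begin{equation}\label{eqn_local}
|\nabla^j\eta_\lambda|+|\nabla^jb_{\lambda\mu}|\leq C_{j,r}\,e^{C|\lambda|}\qquad\text{on }B(\lambda o,r).
\end{equation}
Together with \eqref{eqn_I}, this shows that for $\lambda,\mu,\lambda_0\in I(x,t)$,
\begin{equation}\label{eqn_cocycle}
|a_{\lambda\mu}-a_{\lambda\lambda_0}-a_{\lambda_0\mu}|=|b_{\lambda\lambda_0}+b_{\lambda_0\mu}-b_{\lambda\mu}|(\lambda o)\leq Ce^{C\rho(x,t)}.
\end{equation}

\emph{Step 2: the error term.} Let $\beta\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\ell_0]$ and supported in $(-\infty,\ell_0+1)$. By \eqref{eqn_cover} and \eqref{eqn_I}, the functions
\[
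\chi_\lambda:=\frac{\beta(\rho^\lambda)}{\sum_{\mu\in\mathcal A}\beta(\rho^\mu)},\qquad\lambda\in\mathcal A,
\]
form a locally finite partition of unity on $M\times[0,T)$. Set
\[
\sigma:=\sum_{\lambda,\mu}a_{\lambda\mu}\,\dd\chi_\lambda\wedge\dd\chi_\mu,\qquad
\theta:=\sum_{\lambda,\mu}a_{\lambda\mu}\left(\partial_t\chi_\lambda\,\dd\chi_\mu-\partial_t\chi_\mu\,\dd\chi_\lambda\right),
\]
so that $\partial_t\sigma=\dd\theta$. Near $(x,t)$ only indices in $I(x,t)$ contribute. Since $\sum\chi_\lambda=1$, we may replace $a_{\lambda\mu}$ in both sums by $a_{\lambda\mu}-a_{\lambda\lambda_0}-a_{\lambda_0\mu}$, for a fixed $\lambda_0\in I(x,t)$. In particular $\sigma$ and $\theta$ are tame, by \eqref{eqn_cocycle}.

Let $q_\lambda:=2|\nabla^2\rho^\lambda|^2+\frac12|\iota_{\nabla\rho^\lambda}H|^2$. From $|\nabla\rho^\lambda|\leq2$ and $\partial_t\rho^\lambda=\Delta\rho^\lambda$ we get
\[
|\dd\chi_\mu|\leq C,\qquad|\partial_t\chi_\mu|+|\nabla^2\chi_\mu|+|\iota_{\nabla\chi_\mu}H|\leq C\sum_{\lambda\in I(x,t)}\sqrt{1+q_\lambda}.
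\]
Hence $|\sigma|\leq Ce^{C\rho}$. Choose $a>0$ with $\sum_{\mathcal A}e^{-a|\lambda|}<\infty$. Using $|\lambda|\leq\rho+C$ for $\lambda\in I(x,t)$, we also obtain
\begin{equation}\label{eqn_source}
|\theta|+|\dd^*\sigma|+|\sigma\hk H|\leq Ce^{C\rho}\sum_{\lambda\in\mathcal A}e^{-a|\lambda|}\sqrt{1+q_\lambda}.
\end{equation}

\emph{Step 3: the form $\xi$.} At $t=0$ define
\[
\xi_0:=\sum_\lambda\chi_\lambda\eta_\lambda+\sum_{\lambda,\mu}b_{\lambda\mu}\chi_\lambda\,\dd\chi_\mu
=\eta(V)+\dd\Big(\sum_\lambda\chi_\lambda p_\lambda\Big)-\sum_{\lambda,\mu}a_{\lambda\mu}\chi_\lambda\,\dd\chi_\mu.
\]
The first expression and \eqref{eqn_local} show that $\xi_0$ is tame. The second gives $\dd\xi_0=\iota_VH_0-\sigma_0$. Let
\[
\hat\xi_t:=\xi_0+\int_0^t(\iota_V\dd^*H-\theta)\,\dd s,
\]
let $h$ be the tame solution of $\Box h=-\dd^*\hat\xi$, $h_0=0$, and put $\xi:=\hat\xi+\dd h$. Then
\[
\partial_t\xi=-\dd\dd^*\xi+\iota_V\dd^*H-\theta.
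\]
Since $\dd^*H$ is invariant, $\partial_t\iota_VH=\dd\iota_V\dd^*H$. Therefore $\dd\xi=\iota_VH-\sigma$ at all times.

\emph{Step 4: the estimates.} Because $V$ is Killing, $\dd^*V^\flat=0$ and $\dd^*\dd V^\flat=2\Ric(V,\cdot)$. From \eqref{eqn_GRF} and the product rule, respectively,
\[
\partial_tV^\flat=-\dd^*\dd V^\flat+\tfrac12(\iota_VH)\hk H,\qquad\iota_V\dd^*H=-\dd^*\iota_VH+\tfrac12\,\dd V^\flat\hk H.
\]
Substituting $\iota_VH=\dd\xi+\sigma$, we see that $Y_\pm$ solves \eqref{eqn_Y} with
\[
Z_\pm=\tfrac12\,\sigma\hk H\mp(\dd^*\sigma+\theta).
\]
By \eqref{eqn_grad} and \eqref{eqn_duhamel}, $\int_0^tP_{r,t}q_\lambda\,\dd r\leq4$. Thus \eqref{eqn_source}, the Cauchy--Schwarz inequality and \eqref{eqn_gauss} give
\[
\int_s^tP_{r,t}|Z_\pm|\,\dd r\leq C\sum_\lambda e^{-a|\lambda|}\,(T+4)^{1/2}\Big(\int_s^tP_{r,t}e^{2C\rho_r}\,\dd r\Big)^{1/2}\leq C\sqrt{t-s}\;e^{C\rho_t}.
\]
This is (a). Finally, $|Y_\pm|\leq Ce^{C\rho_0}$ at $t=0$. Lemma \ref{lem_bochner}, (a) and \eqref{eqn_gauss} yield $|Y_\pm|\leq Ce^{C\rho}$ at all times, and (b) follows.
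\end{proof}

\section{The torsion estimate}\label{sec_torsion}

By \eqref{eqn_grad}, a solution of the heat equation controls the torsion in the direction of its gradient. We now produce $m$ uniformly independent such directions.

\begin{lem}\label{lem_rank}
For each $\ell>0$ there are $c>0$ and $u_0\in C_c^\infty(M,\R^L)$, for some $L$, with the following property. Let $u_t:=P_{0,t}u_0$. Whenever $\rho(x,t)\leq\ell$, each of the two linear maps
\[
\ggo\longrightarrow(T_xM,g_t)\xrightarrow{\ \dd u_t\ }\R^L
\]
has at least $m$ singular values $\geq c$. Here the first map is evaluation, and $\ggo$ has a fixed inner product.
\end{lem}

\begin{proof}
Let $\nu$ be a probability measure on $M$. Its stabilizer in $\G$ is compact: a compact set of measure greater than $\frac12$ meets all its translates under the stabilizer, and the action is proper. If $\int Vh\,\dd\nu=0$ for all $h\in C_c^\infty(M)$, then the flow of $V$ preserves $\nu$. So the functionals $V\mapsto\int Vh\,\dd\nu$ have a common kernel of dimension at most $\dim\K$, and $m$ of them are linearly independent.

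This independence persists in a weak neighbourhood of $\nu$. The set of probability measures with $\int\rho_0\,\dd\nu\leq\ell$ is weakly compact. Hence there is $u_0\in C_c^\infty(M,\R^L)$ such that, for all $\nu$ in this set, the map $V\mapsto\int Vu_0\,\dd\nu$ has $m$ singular values bounded below by a positive constant.

If $\rho(x,t)\leq\ell$ we may take $\nu=\nu_{x,t}$. Since $P_{0,t}$ commutes with $\G$, we have $\int Vu_0\,\dd\nu_{x,t}=\dd u_t(V_x)$. So the composition of the two maps has $m$ singular values bounded below. Both maps have bounded norm, by Proposition \ref{prop_potential}(b) and \eqref{eqn_grad} respectively, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torsion}]
Apply Lemma \ref{lem_rank} with $\ell:=\ell_0+4T+1$. At a point of $\{\rho\leq\ell\}$, let $e_1,\dots,e_n$ be an orthonormal basis of singular vectors of $\dd u$, ordered by decreasing singular value. By \eqref{eqn_grad},
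\[
\Box|\dd u|^2\leq-\frac{c^2}2\sum_{i\leq m}|\iota_{e_i}H|^2\leq-\frac{c^2}6|H|^2.
\]
The last inequality holds because $m\geq n-2$, so that among three distinct indices one is at most $m$.

Fix $t_1<T$ and let $\bar\phi:=\sup_{M\times[0,t_1]}\phi<\infty$. On the compact set $\{\rho\leq\ell,\ t\leq t_1\}$ the function
\[
v:=\phi+6c^{-2}|\dd u|^2-\bar\phi\,e^{\rho+4t-\ell}
\]
satisfies $\Box v\leq0$. Where $t=0$ or $\rho=\ell$ we have $v\leq C_0:=6c^{-2}\sup|\dd u_0|^2$. By the maximum principle $v\leq C_0$ on the whole set, and so $\phi\leq C_0+\bar\phi/e$ on $\{\rho\leq\ell_0,\ t\leq t_1\}$. Since $\phi$ is invariant, \eqref{eqn_cover} gives $\bar\phi\leq C_0+\bar\phi/e$. Thus $\bar\phi\leq2C_0$, independently of $t_1$.
\end{proof}

\begin{remark}
Condition \eqref{eqn_exact} cannot be dropped. On $S^2\times\R$, with $\F=\mathsf{SO}(3)\times\R$, we have $m=n-2$. The pair $g_t=(1-t)g_{S^2}+(1-t)^{-1}\dd z^2$, $H=\vol_{S^2}\wedge\dd z$ solves \eqref{eqn_GRF}, and $\phi=-6\log(1-t)$.
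\end{remark}

\section{Entropy and blow-up limits}\label{sec_blowup}

In this section we prove Theorem \ref{thm_split}. We assume that $\phi$ is bounded, and allow any $m$. The idea is to find a scale, not smaller than the blow-up scale, at which the flow is close to a shrinking soliton and $Y_\pm$ is almost closed. At that scale $Y_\pm$ is almost exact, and Lemma \ref{lem_bochner} carries this forward in time.

\subsection{Almost closed forms}

\begin{lem}\label{lem_dY}
The forms of Proposition \ref{prop_potential} satisfy $\int_0^tP_{s,t}|\dd Y_\pm|^2\,\dd s\leq Ce^{C\rho_t}$.
\end{lem}

\begin{proof}
For $a>0$ let $v:=P_{0,t}e^{a\rho_0}+\sup\phi-\phi$. By Jensen's inequality $v\geq e^{a\rho}$, so $\Box v^2\leq-2e^{a\rho}|H|^2$. By \eqref{eqn_duhamel} and \eqref{eqn_gauss},
\[
\int_0^tP_{s,t}\left(e^{a\rho}|H|^2\right)\dd s\leq C_a\,e^{2a\rho_t}.
\]
Since $|V|\leq Ce^{C\rho}$, the asserted estimate holds for $|\iota_VH|^2$. By \eqref{eqn_V} it then holds for $|\nabla V|^2$. It holds for $|\sigma|^2$ by Proposition \ref{prop_potential}(b), and $\dd Y_\pm=\dd V^\flat\pm\iota_VH\mp\sigma$.
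\end{proof}

\begin{lem}\label{lem_hodge}
Let $(X,g)$ be a complete Riemannian manifold, $f$ a smooth function, and $\nu$ a probability measure proportional to $e^{-f}\vol_g$. Suppose that $\tau(\Ric+\nabla^2f)\geq(\frac12-\varepsilon)g$ for a constant $\tau>0$ and a bounded continuous function $\varepsilon\geq0$. Let $Y$ be a smooth $1$-form with $Y,\dd Y\in L^2(\nu)$. Then for all $\delta\in(0,1]$,
\[
\inf_{\psi\in C_c^\infty(X)}\int|Y+\dd\psi|\,\dd\nu\leq\delta+\frac4\delta\,\|Y\|_{L^2(\nu)}\Big(\int\left(\varepsilon+\tau|\dd Y|^2\right)\dd\nu\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Replacing $(g,Y)$ by $(\tau^{-1}g,\tau^{-1/2}Y)$, we may assume $\tau=1$. For $\alpha\in(0,1]$ let
\[
\Psi(p):=\sqrt{1+|p|^2}+\tfrac\alpha2|p|^2,\qquad\text{so that}\quad\alpha\leq\Psi''\leq2.
\]
Let $\zeta$ minimize the convex coercive functional $\int\Psi(\zeta)\,\dd\nu$ on the closure of $Y+\dd C_c^\infty(X)$ in $L^2(\nu)$. Comparison with $Y$ shows that $\alpha\int|\zeta|^2\dd\nu$ is bounded as $\alpha\to0$. The field
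\[
W:=\Psi'(\zeta)=\zeta/\sqrt{1+|\zeta|^2}+\alpha\zeta\in L^2(\nu)
\]
satisfies
\[
\dv_fW:=\dv W-\la\nabla f,W\ra=0,\qquad\int\la W,\zeta\ra\,\dd\nu=\int\la W,Y\ra\,\dd\nu.
\]
Locally $\zeta=Y+\dd\psi$ with $\psi\in W^{1,2}$, and $\dv_fW=0$ is a uniformly elliptic equation for $\psi$. By the De Giorgi--Nash and Schauder theories \cite[Chapter 4]{LU68}, $\zeta$ is smooth.

Write $\nabla\zeta=Q+\frac12\dd Y$ with $Q$ symmetric, and let $J:=\Psi''(\zeta)^{1/2}$. As endomorphisms, $\nabla W=J^2\,\nabla\zeta$. Hence
\[
\tr(\nabla W\circ\nabla W)=|JQJ|^2-\tfrac14|J\,\dd Y\,J|^2\geq\alpha^2|Q|^2-|\dd Y|^2.
\]
Since $\dv_fW=0$, Bochner's formula gives
\[
\dv_f(\nabla_WW)=\tr(\nabla W\circ\nabla W)+(\Ric+\nabla^2f)(W,W)\geq\alpha^2|Q|^2-|\dd Y|^2+(\tfrac12-\varepsilon)|W|^2.
\]
Multiply by $\chi^2$, where $0\leq\chi\leq1$ is a cut-off function, and integrate. As $|\nabla W|\leq2(|Q|+|\dd Y|)$, the integral of the left-hand side is at most
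\[
\int\left(\alpha^2\chi^2|Q|^2+4\alpha^{-2}|\nabla\chi|^2|W|^2+4|\nabla\chi||W||\dd Y|\right)\dd\nu.
\]
The terms with $Q$ cancel. Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$, and using $|W|^2\leq2+2\alpha^2|\zeta|^2$, we obtain
\[
\frac12\int|W|^2\dd\nu\leq\int\left(\varepsilon|W|^2+|\dd Y|^2\right)\dd\nu\leq2\int\left(\varepsilon+|\dd Y|^2\right)\dd\nu+O(\alpha).
\]
Finally, $|\zeta|\leq\delta+\frac2\delta\la W,\zeta\ra$ pointwise, so $\int|\zeta|\,\dd\nu\leq\delta+\frac2\delta\|W\|_{L^2(\nu)}\|Y\|_{L^2(\nu)}$. The infimum in the statement is at most $\int|\zeta|\,\dd\nu$, and we conclude by letting $\alpha\to0$.
\end{proof}

\subsection{The entropy}
Fix $t_1<T$, $r\in(0,1]$ and $w\in C_c^\infty(M)$ with $\int w^2\vol_{g_{t_1}}=1$. Perelman's entropy of these data is
\[
\mathcal W(g_{t_1},w,r^2):=\int\left(r^2(4|\nabla w|^2+\scal w^2)-w^2\log w^2\right)\vol_{g_{t_1}}-\tfrac n2\log(4\pi r^2)-n,
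\]
where $\scal$ is the scalar curvature.

Let $A$ be so large that $e^{(1-A)\rho_0}$ is integrable, and let $u_*$ be the multiple of $e^{-A\rho_0}$ of integral one at time $t_1$. For $\delta\in(0,\frac12]$, solve the conjugate heat equation
\[
-\partial_tu=\Delta u-\left(\scal-\tfrac14|H|^2\right)u,\qquad u_{t_1}=(1-\delta)w^2+\delta u_*,
\]
on $[0,t_1]$. The function $ue^{A\rho_0}$ solves a linear parabolic equation whose coefficients and terminal data are bounded with all derivatives. So it is bounded above and away from zero, and all derivatives of $\log u$ are bounded. These bounds are not uniform in the data, and serve only to justify integration by parts. The probability measures $\nu_t:=u_t\vol_{g_t}$ satisfy
\begin{equation}\label{eqn_dual}
\int h\,\dd\nu_s=\int P_{s,t_1}h\,\dd\nu_{t_1}\qquad\text{for }h\geq0.
\end{equation}

Put $\tau:=r^2+t_1-t$, write $u=(4\pi\tau)^{-n/2}e^{-f}$, and define
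\[
\mathcal W_H(t):=\int\left(\tau\left(|\nabla f|^2+\scal-\tfrac1{12}|H|^2\right)+f-n\right)\dd\nu_t,\qquad E:=\Ric-\tfrac14H^2+\nabla^2f-\frac g{2\tau}.
\]
The entropy formula for the generalized Ricci flow \cite[Chapter 6]{GRFbook} reads
\[
\frac{\dd}{\dd t}\mathcal W_H=\int\left(2\tau|E|^2+\tfrac\tau2|\dd^*H+\iota_{\nabla f}H|^2-\tfrac16|H|^2\right)\dd\nu_t.
\]
By \eqref{eqn_dual}, $\int_0^{t_1}\!\int|H|^2\dd\nu_t\,\dd t=\int\phi_{t_1}\dd\nu_{t_1}\leq C$. Moreover $\mathcal W_H(0)\geq-C$, by the logarithmic Sobolev inequality for $g_0$, which has bounded geometry, on scales $\tau\leq T+1$. Hence
\begin{equation}\label{eqn_entropy}
2\int_0^{t_1}\tau\int|E|^2\dd\nu_t\,\dd t\leq\mathcal W_H(t_1)+C,\qquad\limsup_{\delta\to0}\mathcal W_H(t_1)\leq\mathcal W(g_{t_1},w,r^2),
\end{equation}
with $C$ independent of $t_1,r,w,\delta$. The second inequality follows from the convexity of $u\mapsto|\nabla u|^2/u$ and dominated convergence.

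\begin{proof}[Proof of Theorem \ref{thm_split}]
By \eqref{eqn_entropy}, $\mathcal W(g_t,w,r^2)\geq-C$ for all $t<T$, $r\leq1$ and $w$. By Perelman's test function argument \cite[\S4]{Per02}, which involves a single metric, there is $\kappa>0$ such that any $g_t$-ball of radius $r\leq1$ on which $|\Rm|\leq r^{-2}$ has volume at least $\kappa r^n$. This is the first claim.

Now let $(N,g_\infty,H_\infty,x_\infty)$ be a blow-up limit, and write $g_i:=r_i^{-2}g_{t_i}$. Moving $x_i$ by $\F$, we may assume $\rho(x_i,t_i)\leq\ell_0$. Then $\rho_{t_i}\leq\ell_0+1$ on any $g_i$-ball of fixed radius about $x_i$, for large $i$. For $V\in\ggo$ we have $|r_iV|_{g_i}=|V|_{g_{t_i}}$. By Proposition \ref{prop_potential}(b) and elliptic estimates for Killing fields, along a subsequence $r_iV$ converges smoothly to a Killing field $V_\infty$, for every $V$. By Lemma \ref{lem_rank}, the fields $V_\infty$ span a space of dimension at least $m$ at $x_\infty$. It remains to prove that, for both signs,
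\begin{equation}\label{eqn_goal}
\dd V_\infty^\flat\pm\iota_{V_\infty}H_\infty=0.
\end{equation}

Fix $V$ and a sign, and write $Y=Y_\pm$, $Z=Z_\pm$. Let $0\neq w_\infty\in C_c^\infty(N)$, and let $w_i$ be its transplant to $M$, normalized in $L^2(g_{t_i})$. From now on constants may depend on $w_\infty$, but not on $i$. By scale invariance, $\mathcal W(g_{t_i},w_i,r_i^2)\leq C$. Let $b$ be twice the largest of the exponents in Proposition \ref{prop_potential} and Lemma \ref{lem_dY}, and take $A$ so large that $e^{(b+1-A)\rho_0}$ is integrable. Perform the above construction for $(t_i,r_i,w_i)$, with $\delta=\delta_i$ so small that
\[
\mathcal W_H(t_i)\leq C,\qquad\int e^{b\rho_{t_i}}\dd\nu_{t_i}\leq C.
\]
By \eqref{eqn_dual}, \eqref{eqn_gauss}, \eqref{eqn_entropy}, Proposition \ref{prop_potential} and Lemma \ref{lem_dY}, for all $s\leq t_i$ we have
\[
\int|Y|^2\dd\nu_s\leq C,\qquad\int_s^{t_i}\!\!\int|Z|\,\dd\nu_t\,\dd t\leq C\sqrt{t_i-s},\qquad\int_0^{t_i}\!\!\int\left(\tau|E|^2+|\dd Y|^2\right)\dd\nu_t\,\dd t\leq C.
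\]
Since $\int_{r_i^2}^{r_i}\dd\tau/\tau=|\log r_i|$, there is a time $s_i\in[t_i-r_i,t_i]$ at which
\[
\int\left(\tau^2|E|^2+\tau|\dd Y|^2\right)\dd\nu_{s_i}\leq\frac C{|\log r_i|}\longrightarrow0.
\]

As $H^2\geq0$, Lemma \ref{lem_hodge} applies at time $s_i$ with $\varepsilon=\tau|E|$. It provides $\psi_i\in C_c^\infty(M)$ with $\int|Y+\dd\psi_i|\,\dd\nu_{s_i}\to0$. Extend $\psi_i$ to $t\geq s_i$ by the heat equation. Then $Y+\dd\psi_i$ solves \eqref{eqn_Y} with the same source $Z$. By Lemma \ref{lem_bochner} and \eqref{eqn_dual},
\[
\int|Y+\dd\psi_i|\,\dd\nu_{t_i}\leq\int|Y+\dd\psi_i|\,\dd\nu_{s_i}+C\sqrt{r_i}\longrightarrow0.
\]

At time $t_i$ consider the forms $\tilde Y_i:=r_i^{-1}(Y+\dd\psi_i)$, whose $g_i$-norm is $|Y+\dd\psi_i|_{g_{t_i}}$. Since $u_{t_i}\geq\frac12w_i^2$, they converge to zero in $L^1_{\rm loc}$ on $\{w_\infty\neq0\}$. On the other hand,
\[
\dd\tilde Y_i=r_i^{-1}\left(\dd V^\flat\pm\iota_VH\mp\sigma\right)\longrightarrow\dd V_\infty^\flat\pm\iota_{V_\infty}H_\infty
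\]
locally uniformly, because $|r_i^{-1}\sigma|_{g_i}=r_i|\sigma|_{g_{t_i}}\to0$. So \eqref{eqn_goal} holds on $\{w_\infty\neq0\}$, and $w_\infty$ was arbitrary.
\end{proof}

\section{Global existence in cohomogeneity at most two}\label{sec_global}

We can now rule out singularities under condition (3).

\begin{proof}[Proof of Theorem \ref{thm_main}, $(3)\Rightarrow(1)$]
Suppose that a maximal invariant solution has $T<\infty$. Condition \eqref{eqn_exact} holds, since $\iota_VH_0$ is closed and $M$ is contractible. By Proposition \ref{prop_structure}, $m=n-k\geq n-2$. Thus Theorems \ref{thm_torsion} and \ref{thm_split} apply.

Choose $(x_i,t_i)$ with $t_i\to T$ and
\[
r_i^{-2}:=(|\Rm|+|H|^2)(x_i,t_i)=\sup_{M\times[0,t_i]}(|\Rm|+|H|^2)\longrightarrow\infty.
\]
By non-collapsing and the derivative estimates, the solutions $r_i^{-2}(g_{t_i+r_i^2t},H_{t_i+r_i^2t})$, pointed at $x_i$, subconverge to a complete solution $(N,g_\infty(t),H_\infty(t))_{t\leq0}$. It has bounded curvature, it is $\kappa$-non-collapsed on all scales, and $|\Rm|+|H|^2=1$ at $(x_\infty,0)$.

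Every time slice is a blow-up limit. By Theorem \ref{thm_split}, it carries $n-k$ independent parallel fields annihilating $H_\infty(t)$. A $3$-form whose kernel has codimension at most two vanishes. So $H_\infty\equiv0$, and $g_\infty(t)$ is a non-flat Ricci flow. This forces $k=2$, and the universal cover of each time slice is the product of a surface with $\R^{n-2}$.

By uniqueness of complete Ricci flows of bounded curvature \cite{CZ06}, the splitting at any time persists up to time $0$, where it is the de Rham splitting. Hence the universal cover is a product flow $(\Sigma^2,h(t))\times\R^{n-2}$. The factor $h(t)$ is ancient, non-flat, $\kappa'$-non-collapsed on all scales and of bounded curvature, which is non-negative by the maximum principle. The only such solution on a simply-connected surface is the shrinking round sphere \cite[\S11.3]{Per02}, see also \cite[\S40]{KL08}.

Thus $N$ contains an immersed $2$-sphere orthogonal to the $n-2$ parallel fields at time $0$. These fields are limits of fields tangent to the $\G$-orbits. For large $i$ we therefore obtain an immersed $2$-sphere in $M$ which is transverse to the orbits. Composing with the submersion of Proposition \ref{prop_structure} gives a local diffeomorphism $S^2\to\R^2$, a contradiction.
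\end{proof}

\section{Finite-time singularities}\label{sec_sing}

In this section $H=0$, and we construct a finite-time singularity whenever (3) fails. Recall that $\Box\scal\geq\frac2n\scal^2$, so an invariant metric of positive scalar curvature becomes singular in finite time. We need a local version of this fact.

\begin{lem}\label{lem_neck}
For $j\in\mathbb N$, let $g_j$ be an invariant metric, $v_j$ an invariant function which is $1$-Lipschitz for $g_j$, and $x_j^\pm\in M$. Suppose that for large $j$:
\begin{enumerate}[(a)]
\item $\scal(g_j)\geq-C$ on $M$, with $C$ independent of $j$, and $\scal(g_j)\geq n$ on $\{|v_j|\leq j\}$;
\item $\pm v_j(x_j^\pm)\geq j$, and $(M,g_j,x_j^\pm)$ converges smoothly to Euclidean space.
\end{enumerate}
Then for large $j$ the Ricci flow starting at $g_j$ does not exist on $[0,1]$.
\end{lem}

\begin{proof}
Suppose that it does for infinitely many $j$, and let $v:=P_{0,t}v_j$, which is $1$-Lipschitz at all times. We use pseudolocality in the following form \cite[\S10.3]{Per02}, \cite{Lu10}. There is $\epsilon=\epsilon(n)>0$ such that, if a complete Ricci flow of bounded curvature initially has $|\Rm|\leq r^{-2}$ on a ball $B(x,r)$ of at least half the Euclidean volume, then $|\Rm|\leq(\epsilon r)^{-2}$ on the time-$t$ ball of radius $\epsilon r$ about $x$, for $t\leq(\epsilon r)^2$.

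By (b), the curvature is therefore uniformly bounded on $B_{g_j}(x_j^\pm,1)\times[0,1]$. Let $\chi$ be a standard time-independent cut-off function on this ball, and $a(t):=\int(v-v_j(x_j^\pm))\chi\vol_{g_j(t)}$. Integrating by parts and using $|\nabla v|\leq1$, we find $|a(0)|\leq C$ and $|a'|\leq C(1+|a|)$. It follows that $|v(x_j^\pm,1)-v_j(x_j^\pm)|\leq C$. So for large $j$ the function $v(\cdot,1)$ changes sign, and it has a zero $x$.

As in \eqref{eqn_gauss}, $\int e^{\pm v_j}\dd\nu_{x,1}\leq e$, so $\nu_{x,1}(|v_j|>j)\leq2e^{1-j}$. By (a), the function $y(s):=(P_{s,1}\scal_s)(x)$ satisfies $y(0)>n/2$ for large $j$. But $y'\geq\frac2ny^2$ by Jensen's inequality, so $y$ cannot remain finite on $[0,1]$.
\end{proof}

\begin{prop}\label{prop_sing}
Some invariant Ricci flow has a finite-time singularity in each of the following cases:
\begin{enumerate}[(i)]
\item some orbit has codimension $l\geq3$;
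\item a principal $\F$-orbit admits an invariant metric of positive scalar curvature.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A neighbourhood of the orbit has the form $\F\times_\Ll\R^l$, with $\Ll$ compact and acting orthogonally. Fix an invariant metric on $\F/\Ll$ and an invariant connection on $\F\to\F/\Ll$. Every $\mathsf O(l)$-invariant metric on $\R^l$ then defines an invariant connection metric on this neighbourhood. Let $g$ be an invariant metric on $M$ which near the orbit is the connection metric with Euclidean fibres.

There are $\mathsf O(l)$-invariant metrics $h_j$ on $\R^l$, Euclidean outside a compact set and of uniformly bounded curvature, which contain a flat ball of radius $j$ about the origin and, further out, a round cylinder $S^{l-1}\times[-2j,2j]$ of scalar curvature $n+1$. Replace the Euclidean fibre metric of $g$ near the origin by a copy of $h_j$ shrunk by a factor $\epsilon_j$, and multiply the resulting metric on $M$ by $\epsilon_j^{-2}$ to obtain $g_j$.

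For fixed $j$ and $\epsilon_j\to0$, this metric converges to $\R^{n-l}\times(\R^l,h_j)$ near the orbit, and its curvature tends to zero outside the modified region. Let $v_j$ be the coordinate along the cylinder, extended by the constants $\pm2j$. Take $x_j^-$ on the orbit and $x_j^+$ a fixed point off it. For small enough $\epsilon_j$, Lemma \ref{lem_neck} applies.

(ii) If $k=0$ there is nothing to prove. Otherwise the orbit $O$ has an invariant neighbourhood $O\times\R^k$. Let $\gamma$ be an invariant metric on $O$ with $\scal(\gamma)=n+1$, and let $g$ be an invariant metric on $M$ equal to $\gamma+|\dd y|^2$ on $O\times\{|y|\leq1\}$. Choose a smooth $\beta\colon[0,1]\to[0,1]$, equal to $1$ near $0$ and $1$, and vanishing on $[\frac13,\frac23]$. On $\{|y|\leq1\}$ set
\[
g_j:=j^{4\beta(|y|)}\gamma+j^4|\dd y|^2,\qquad v_j:=j^2\left(|y|-\tfrac12\right),
\]
and elsewhere set $g_j:=j^4g$, $v_j:=j^2/2$. The first two derivatives of the logarithm of the warping function are $O(j^{-2}\log j)$ with respect to $g_j$. So $\scal(g_j)=(n+1)j^{-4\beta}+o(1)$ on $\{|y|\leq1\}$, and $\scal(g_j)=o(1)$ elsewhere. Lemma \ref{lem_neck} applies with $x_j^-\in\{y=0\}$ and $x_j^+\in\{|y|=1\}$.
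\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, $(2)\Rightarrow(3)$]
Assume (2). By Proposition \ref{prop_sing}(i), all orbits have codimension at most two. It remains to show that $M$ is contractible.

We first claim that the principal $\G$-orbits are aspherical (cf.~\cite{BB78}). Let $\F/\Ll$ be a principal orbit, and $\K'\supset\Ll$ a maximal compact subgroup of the open subgroup $\G\Ll$. If $\K'/\Ll$ is not a torus or a point, its normal metrics have positive scalar curvature. Shrinking the fibres of $\F/\Ll\to\F/\K'$ then contradicts Proposition \ref{prop_sing}(ii). As $\G\Ll/\Ll$ is homotopy equivalent to $\K'/\Ll$, the claim follows.

If $k=0$, or if $B$ is non-compact, then $M$ is homotopy equivalent to a principal $\G$-orbit, in the latter case by Lemma \ref{lem_bundle}. Being aspherical and simply-connected, it is contractible.

Suppose then that $B$ is compact and $k\in\{1,2\}$. Now $\Gamma$ is finite, so Abels' theorem gives $M=\F\times_{\hat\K}S$, with $\hat\K\leq\F$ maximal compact and $S$ closed and simply-connected. We show that $S$ has a $\hat\K$-invariant metric of positive scalar curvature. Shrinking the fibres of $M\to\F/\hat\K$ then gives an invariant metric of positive scalar curvature on $M$, contradicting (2). The principal orbits of the identity component of $\hat\K$ on $S$ are aspherical, so this group acts through a torus $\T$, which we take to be effective. Fix a $\hat\K$-invariant metric on $S$.

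If $k=2$, then $\T$ acts almost freely, and $\Sigma:=S/\T$ is a closed $2$-orbifold with trivial orbifold fundamental group. So the mean $\bar K$ of its Gauss curvature $K$ is positive. Multiply the metric of $\Sigma$ by $e^{2h}$, where $h$ is the solution of $\Delta h=K-\bar K$ with mean zero. The result is $\hat\K$-invariant and has curvature $e^{-2h}\bar K>0$. Lift it to the horizontal distribution, and use on the $\T$-orbits a small $\hat\K$-invariant inner product on the Lie algebra of $\T$. This metric on $S$ has positive scalar curvature.

If $k=1$, then $S/\T$ is an interval. Since $S$ is simply-connected, the two non-principal isotropy groups are circles, and they generate $\pi_1(\T)$. If $\dim\T=1$, then $S=S^2$ and the conformal change above applies to $S$ itself. Otherwise $\T$ is the product of the two circles, and $S=S^3$. The geodesics normal to the orbits define coordinates $(r,\vartheta_1,\vartheta_2)$, with $r\in[0,\frac\pi2]$ proportional to arc length. The group $\hat\K$ permutes these geodesics as well as the two circles. Hence it preserves the round metric $\dd r^2+\cos^2r\,\dd\vartheta_1^2+\sin^2r\,\dd\vartheta_2^2$.
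\end{proof}

\end{document}
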